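# Dynamic Greedy Set Cover in $O(f\log\log(nf))$ Time per Update

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a $(1+\epsilon)\ln n$-approximate minimum-cost set cover under insertions and deletions of elements, each of which lies in at most $f$ sets. Against an oblivious adversary, each update takes $O_\epsilon(f\log\log(nf))$ time with high probability. The best previous bound for logarithmic approximation was $O(f\log n)$, even with amortization. The algorithm is Las Vegas: for every adversary and every outcome of its coins, it meets the approximation guarantee and spends $O(f\log n/\epsilon)$ time on each update. This unconditional bound already improves the $O(f\log n/\epsilon^2)$ bound of Solomon, Uzrad and Zhang.

## 1. Introduction

We are given a fixed family of $m$ sets with positive costs $c_s$. Starting from an empty universe, elements are inserted and deleted, with at most $n$ live at any time. An insertion lists the sets containing the new element, of which there are between $1$ and $f$. We must maintain a cheap cover of the live elements. Reading an insertion takes $\Theta(f)$ time, and approximation $(1-\epsilon)\ln n$ is NP-hard [DS].

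### Previous results

| Source | Approximation | Update time |
|---|---|---|
| Gupta, Krishnaswamy, Kumar, Panigrahi [GKKP] | $O(\log n)$ | $O(f\log n)$, amortized |
| Solomon, Uzrad [SU23] | $(1+\epsilon)\ln n$ | $O(f\log n/\epsilon^5)$, amortized |
| Solomon, Uzrad, Zhang [SUZ] | $(1+\epsilon)\ln n$ | $O(f\log n/\epsilon^2)$, worst case |
| Paul, Solomon [PS] | $O(\log n)$ | $O(f\log n)$, worst case, with $O(1)$ recourse |

These algorithms are deterministic. Solomon, Uzrad and Zhang asked whether $O_\epsilon(f\log n)$ can be improved, even with amortization. Later work [BCP, SU26, BCFP, PS] bounds the worst-case *recourse*, the number of changes to the cover per update, but does not lower the time. Paul and Solomon (December 2026) record $O(f\log n)$ as the best known bound for logarithmic approximation, even with amortization and unrestricted recourse. Faster amortized algorithms exist for approximation $(1+\epsilon)f$ [BSZ], a ratio that is logarithmic only when $f=O(\log n)$.

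### The new result

**Theorem 1.** Fix a constant $\kappa\ge1$ and let $10/\ln n\le\epsilon\le1$. There is a randomized algorithm for dynamic set cover with arbitrary positive costs that has the following properties.

**(a)** For every update sequence, even an adaptive one, and every outcome of the coins, it maintains a $(1+\epsilon)\ln n$-approximate cover in $O(\epsilon^{-1}f\log n)$ worst-case update time. This part alone is also achieved by a deterministic algorithm.

**(b)** If the update sequence is fixed in advance, each update takes
$$O(\epsilon^{-3}f\log\log(nf))$$
time with probability at least $1-n^{-\kappa}$. The factor $\epsilon^{-3}$ becomes $\epsilon^{-2}$ when $\epsilon^2\log n$ is at least a sufficiently large constant times $\log\log(nf)$.

**(c)** A Monte Carlo variant always maintains a cover and always meets the time bound in (b). If the sequence is fixed in advance, the cover after any given update is $(1+\epsilon)\ln n$-approximate with probability at least $1-n^{-\kappa}$.

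For constant $\epsilon$ and $f\le 2^{\operatorname{polylog}n}$, the overhead above reading the update falls from $\log n$ to $\log\log n$. This answers the question of [SUZ] for randomized algorithms, without amortization. The assumption $\epsilon=\Omega(1/\log n)$ is also made in the analysis of [SUZ, Lemma 3.1]. As in that paper, recourse is not bounded. We do not obtain $o(f\log n)$ time deterministically.

### Approach and credit

Section 2 builds a *ladder* of partial greedy computations. Each rung roughly halves the number of uncovered elements, at a cost of about $(\ln 2)\,\mathrm{OPT}$. Every update pays for all $\log n$ rungs, which gives part (a).

To go faster, we replace the ladder by short ladders, called *levels*, of $O_\epsilon(\log\log(nf))$ rungs each. Their approximation ratios still sum to about $\ln n$. Each level has its own clock, and an update advances only $O(1)$ clocks.

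A high level takes a long time to incorporate a new element, so the element needs a temporary covering set. An online *learner*, trained on the elements sent to the level below, supplies these sets. If that lower level accumulates many training examples, they certify that OPT is large, and the learner may spend more. This keeps each level within its capacity with high probability.

The learner uses multiplicative updates and online rounding, following Littlestone [Lit] and work on online covering [AAABN, BN]. Keeping its fractional solution cheap by scaling it down is in the spirit of Gupta, Kehne and Levin [GKL]. Background rebuilding goes back to Overmars and van Leeuwen [OvL]. Robustness of greedy covers to deletions is also used in [SU26]. Our reduction of the cost range adapts the overlapping windows of [SUZ].

### Conventions

The bounds $n$ and $f$ are known. A deleted and reinserted element counts as new. The following take constant time:

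- arithmetic, including floors and logarithms;
- drawing a uniform number in $(0,1]$;
- finding the first or last set bit among $O(\log n)$ flags.

Tables are allocated in advance, in $m\operatorname{polylog}n$ time, and are cleared in constant time using timestamps.

As in [BHNW, SUZ], the cover is a collection of lists that can be exchanged by switching pointers. It can be listed in time linear in its length. A set may occur more than once. Our cost bounds count every occurrence, and we maintain this total cost explicitly.

Let $\mu(e)$ be the cost of the cheapest set containing $e$. Let $\mathrm{OPT}(Y)$ be the minimum cost of covering $Y$, and let $\mathrm{OPT}$ refer to all live elements. Summing over an optimal cover shows that
$$|s\cap Y|\le c_s/p\ \text{ for all sets }s\quad\Longrightarrow\quad \mathrm{OPT}(Y)\ge p|Y|. \tag{1}$$

We write $\log=\log_2$ and $\ln^+x=\ln\max(1,x)$. Put $A=\lceil C/\epsilon\rceil\ge100$, where $C$ is a large constant chosen last. The constants in terms written $O(1/A)$ do not depend on $C$.

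## 2. A ladder of partial greedy covers

**Lemma 2.** Given a set $X$ of elements and an integer $T\ge0$, one can choose sets one at a time, stopping as soon as at most $T$ elements of $X$ are uncovered, in deterministic time $O(f|X|+A\log(|X|+2))$. The choices have the following property for every $Y$ with $|X\setminus Y|\le d\le T$. A set that is chosen when $u$ elements are uncovered, and covers $g$ of them, costs at most
$$(1+1/A)\,\frac{g}{u-d}\,\mathrm{OPT}(Y).$$

*Proof.* Assume $|X|>T$. By linear-time selection, find the $(T+1)$-st largest value $\mu^*$ of $\mu$ on $X$. Then $\mathrm{OPT}(Y)\ge\mu^*$. With $U$ the uncovered elements, give each set meeting $U$ the key
$$\max\{c_s/|s\cap U|,\ \mu^*/|X|\}.$$

While $u=|U|>T$, some element of $U$ has $\mu(e)\le\mu^*$, so the least key is at most $\mu^*$. The least key is also at most $\mathrm{OPT}(Y)/(u-d)$. Indeed, an optimal cover of $Y$ covers at least $u-d$ elements of $U$, so one of its sets has $c_s/|s\cap U|$ at most this value. The term $\mu^*/|X|$ is at most this value too.

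Bucket the keys in $[\mu^*/|X|,\mu^*]$ by powers of $1+1/A$, discard larger keys, and always choose a set from the lowest nonempty bucket. Keys only increase, so one pass over the buckets suffices. Covering an element changes at most $f$ keys. ∎

### The ladder

A ladder manages a changing collection of *records*. A record represents one stay of an element: it *arrives*, is *resident*, and may later *depart*. Residents always represent distinct live elements.

The ladder has its own clock, and each *tick* includes at most one arrival or departure. Let $E_t$ be the set of residents after tick $t$, with $E_t=\emptyset$ for $t\le0$.

The parameters are a *base period* $M$ and a *capacity* $Q$, with $|E_t|\le Q$ at all times. The *periods* are $M,2M,4M,\dots$, ending with the first period $P$ for which $Q\le2AP$. That one is the *top* period.

For each period $P$ and each multiple $t$ of $P$, a *job* $(P,t)$ is launched after tick $t$. Its work is spread evenly over ticks $t+1,\dots,t+P$. Jobs with $t\le 0$ are empty. A job applies Lemma 2 with $T=AP$ to an input $X$, and the records left uncovered form its *residual*. The input is defined as follows.

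- If $P$ is the top period, then $X=E_t$.
- Otherwise the job has a *parent* $(2P,t')$, where $t'$ is the largest multiple of $2P$ with $t'\le t-2P$. The parent has finished, and $t-t'\in\{2P,3P\}$. The input $X$ consists of those records of $E_t$ that lie in the parent's residual or arrived after tick $t'$.

Thus $|X|\le(2A+3)P$. We log arrivals and store each record's arrival and departure ticks, so $X$ can be assembled in $O(AP)$ time while later ticks take place. A top job does this by filtering the previous top job's input and the arrivals since then. The whole computation of a job is a deterministic function of the history up to its launch.

A job of period $M$ is a *bottom job*. Its *chain* consists of itself and its ancestors. If the bottom job is launched at $t_0$ and the member of its chain with period $P$ is launched at $t_P$, then
$$t_P\ge t_0-3(P-M),\qquad\text{and}\qquad t_P\le t_0-P\ \text{ when }P>M. \tag{2}$$
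By induction from the top, the sets chosen by the chain cover all of $E_{t_0}$ outside the bottom job's residual. Each job prepends its sets to its parent's list, so a single pointer represents all these sets.

**Lemma 3.** A ladder with $h$ periods takes $O(fAh+A\log A)$ time per tick. If a bottom job is launched at $t_0$ and $t_0\le t\le t_0+3M$, the sets chosen by its chain cost at most
$$(1+O(1/A))\,\ln^+\!\Big(\frac{6|E_t|}{AM}\Big)\,\mathrm{OPT}(E_t).$$

*Proof.* Period $P$ contributes $O(fA+A\log(AP)/P)$ time per tick. Summing over the periods gives the time bound.

Let $X_P$ and $R_P$ be the input and residual of the chain's job of period $P$. By (2), $|X_P\setminus E_t|\le3P$. Each step of that job has $u>AP$. By Lemma 2 it therefore costs at most $(1+O(1/A))(g/u)\,\mathrm{OPT}(E_t)$. It remains to bound the sum of $g/u$ over all steps.

Let $\phi_P(u)=\ln\max\{u,AP/3\}$. For $u>AP$,
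$$g/u\le\phi_P(u)-\phi_P(u-g),$$
because the right side either equals $\ln(u/(u-g))$ or exceeds $\ln3>1$. Also, $|X_P|\le|R_{2P}|+3P$ implies
$$\phi_P(|X_P|)\le\phi_{2P}(|R_{2P}|)+5/A.$$

If the chain chooses no set, there is nothing to prove. Otherwise let $P^*$ be the largest period whose job chooses one. Then $|X_{P^*}|>AP^*$, and at most $3P^*$ of these records have departed, so $|X_{P^*}|\le2|E_t|$. Telescoping gives
$$\sum\frac gu\le\ln(2|E_t|)-\ln\frac{AM}3+\frac5A\log\frac{P^*}M .$$
Since $P^*/M\le2|E_t|/(AM)$, the lemma follows. ∎

**Corollary 4.** For arbitrary positive costs, a deterministic algorithm with $O(fA\log n)$ worst-case update time maintains a cover of cost at most $(1+O(1/A))(\ln n'+3)\,\mathrm{OPT}$, where $n'\geq 1$ is the current number of live elements.

*Proof.* Use one ladder with $M=1$, $Q=n$ and one tick per update. After tick $t$, job $(1,t-1)$ has finished. Its chain covers all live elements except possibly its live residual and the newest element. These number at most $\min\{n',A+1\}$.

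Cover them at once by Lemma 2 with $T=d=0$. The harmonic sum bounds the cost by $(1+1/A)(1+\ln\min\{n',A+1\})\,\mathrm{OPT}$. Finally,
$$\ln^+(6n'/A)+1+\ln\min\{n',A+1\}\le\ln n'+3 .$$
The time bound follows from Lemma 3, since $A=O(\log n)$. ∎

As $\epsilon\ln n\ge10$, this proves the deterministic statement in Theorem 1(a).

## 3. The randomized algorithm

### 3.1 Two reductions

**We may assume that there are $O(n)$ updates.** Split the sequence into batches of $n$ updates. During each batch, build a fresh copy of the data structure to supply the output during the next batch. At each update, feed this copy the oldest live element it has not yet received, if any. Also pass it the update itself, unless the update deletes an element it never received. Two copies run at a time. Each receives $O(1)$ operations per update and $O(n)$ in total.

**We may assume that costs lie in $[1,n^5]$.** Give $e$ the class $\lfloor\log_{n^2}\mu(e)\rfloor$. Let instance $I_a$ contain the elements of classes $a-1$ and $a$. Its optimum is below $n^{2a+3}$, so it needs only sets with costs in $[n^{2a-2},n^{2a+3}]$. Rescale these costs. Each element belongs to two instances, and each set to at most three.

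The even instances partition the live elements, and so do the odd ones. Maintain both combined covers and output the cheaper. If $a$ is the largest class of a live element, then every element of $I_{a-2},I_{a-4},\dots$ has $\mu(e)\le\mathrm{OPT}/n^2$. The optima of the instances of that parity therefore sum to at most $(1+1/n)\mathrm{OPT}$.

Both reductions are deterministic and ignore the output when generating updates. A sequence fixed in advance thus gives each instance a sequence fixed in advance. From now on we consider one instance.

### 3.2 Parameters

Let $L$ be the least power of two that is at least $\log(nf)$, and let $\Lambda=L^A$. If $A\log\Lambda>\log n$, we use Corollary 4, whose update time is then $O(fA^3\log L)$. So assume
$$A\log\Lambda=A^2\log L\le\log n. \tag{3}$$
In particular $A\le L$. Define
$$\gamma=2^{-10},\qquad\alpha=\gamma/16,\qquad\ell=8L,\qquad G=\lceil\log(4f)\rceil,\qquad J=\lceil\log_\Lambda n\rceil.$$
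Let $\lambda=4\ln L+C'$ and $\rho=C''L/\alpha$, where $C'$ and $C''$ are sufficiently large integer constants independent of $C$. For $1\le j\le J$ let
$$M_j=\Lambda^{j-1}/\gamma .$$
For $j<J$ let
$$N_j=160JM_{j+1},\qquad K_j=GN_j,\qquad Q_j=8\alpha\rho K_j,$$
and let $Q_J=n$. Since $J,G,\rho=O(L)$,
$$Q_j=O(L^3\Lambda^j)=O(L^3\Lambda M_j)\qquad\text{for all }j. \tag{4}$$
We drop the subscript $j$ when the level is clear.

### 3.3 Levels

Level $j\in\{1,\dots,J\}$ is a ladder with base period $M_j$, capacity $Q_j$ and its own clock. Each live element is resident in exactly one level, unless it has been passed to the fallback of Section 3.5. Every record arrives with a *temporary set* that contains it.

A bottom job launched at $t_0$ is *open* while the level's clock lies in $[t_0+M,t_0+3M)$. It is *published* while the clock lies in $[t_0+2M,t_0+3M)$. So each level has two open jobs, one of which is published.

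**Blocks.** As part of its work, a bottom job also covers its own residual. With $U$ the uncovered part, it repeatedly chooses a set minimizing $c_s/|s\cap U|$ rounded up to a power of two. These rounded ratios never decrease. They lie in $[1/n,2n^5)$, so they take at most $\ell$ values. With buckets, this takes $O(fAM)$ additional time.

Let $\mathcal C_p$ be the sets chosen at rounded ratio $p$, and let the *block* $B_p$ be the records that they newly cover. Put $U_p=\bigcup_{p'\ge p}B_{p'}$. Then
$$c(\mathcal C_p)\le p|B_p|,\qquad |s\cap U_p|\le2c_s/p\quad\text{for every set }s. \tag{5}$$

The size $|B_p|$ always includes departed records. The job also builds, for each block, a linked list of its current residents in the order in which they were covered. A departure unlinks the record from the lists of at most three jobs that have not yet closed.

A block of an open job is *condemned* if $|B_p|<\gamma M/\ell$, or if at most $\gamma|B_p|$ of its records are resident. A condemned block stays condemned while its job is open.

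**Output.** Let the published job of a level have launch time $t_0$. The level outputs:

1. the sets chosen by that job's chain;
2. $\mathcal C_p$, for each block of that job that still has a resident;
3. the temporary sets of the residents that arrived after $t_0$.

Together these cover all residents of the level.

### 3.4 Learners

Each level $j<J$ has a learner. It is trained by arrivals at level $j$ and supplies temporary sets to level $j+1$.

The ticks of level $j$ are divided into *phases* of $N$ ticks and *epochs* of $G$ phases, that is, of $K$ ticks. Each epoch has a *price* $q$, specified below.

The learner stores numbers $x_s$ and $v_s$ for each set $s$. They are zero at the start of an epoch and are halved at the end of each phase. Both operations are done lazily with timestamps. Write
$$x(e)=\sum_{s\ni e}x_s,\qquad H=\{s:v_s\ge1\}.$$

**Testing.** The learner *accepts* $e$, and offers a set for it, by one of two rules.

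- (i) If $\mu(e)\le q$, it offers the cheapest set containing $e$.
- (ii) Otherwise it looks for a set $s\in H$ containing $e$ with $c(W\cup\{s\})\le8\lambda qN/\alpha$, and offers it if one exists. Here $W$ is the family of distinct sets actually handed out under this rule in the current phase.

If neither rule succeeds, it *rejects* $e$. A test takes $O(f)$ time and changes nothing.

**Training.** An element arrives at level $j$ only if learner $j$ has just rejected it. The new record is *informative* if $x(e)<1$. In that case, for each $s\ni e$, the learner draws a fresh uniform $\xi\in(0,1]$ and performs the *increment*
$$z=\frac q{c_s}\Big(x_s+\frac1f\Big),\qquad x_s\leftarrow x_s+z,\qquad v_s\leftarrow\max\{v_s,\lambda z/\xi\}.$$
The increments for one record satisfy
$$\sum c_sz\le2q. \tag{6}$$
An uninformative record causes no training.

**Choosing the price.** A completed epoch is *heavy* while at least $\alpha K$ of the informative records that arrived during it are resident. A new epoch takes the least price $q\in\{2^a/N:a=0,1,\dots\}$ for which fewer than $4/\alpha$ completed epochs of price $q$ are currently heavy.

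A completed epoch that is not heavy never becomes heavy. Hence at most $4/\alpha$ epochs of any one price are heavy at once. An epoch with $q\ge n^5$ accepts every element, so it has no arrivals and is not heavy. Only $O(\log n)$ prices are therefore used. For large $C''$,
$$\text{a level has at most }\alpha\rho-1\text{ heavy epochs at any time.} \tag{7}$$

### 3.5 Processing an update

**Placing an element.** Add a dummy learner $0$ that always accepts and offers the cheapest set, and a dummy learner $J$ that always rejects. To *place* $e$, find a $j$ such that learner $j-1$ accepts and learner $j$ rejects. Binary search does this in $O(\log(J+1))$ tests by keeping an accepting lower endpoint and a rejecting upper endpoint; no monotonicity is needed. Then $e$ arrives at level $j$, using one tick. Its temporary set is the one offered by learner $j-1$.

To *move* a resident, let it depart, using one tick, and then place its element again.

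**Fallback.** An *overflow* occurs when a placement selects a level $j$ that already has $Q_j$ residents. That placement and all later ones instead insert the element into a copy $D$ of the structure of Corollary 4, which is initially empty. The cover of $D$ is added to the output.

**Tasks.** Each level issues a *token* once every $1/\gamma$ of its own ticks. The *tasks* of a level come from three sources: its unspent tokens, and the residents of condemned blocks in each of its two open jobs.

A *slot* serves the lowest level that has a task, if there is one. It visits that level's three sources in turn and performs one task from each source that has one.

- For a token, it spends the token and moves the level's oldest resident, if any.
- For an open job, it takes the condemned block with the largest $p$ that has a resident, and moves the first resident in its list.

**Rounds.** Each update is processed in one *round*.

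1. Place the inserted element. For a deletion, let the element's record depart, or delete it from $D$.
2. Give an idle tick to one level, chosen in cyclic order.
3. If an overflow has occurred, move one resident of the lowest nonempty level to $D$.
4. Run six slots.

Steps 1–3 use at most three ticks, and a slot uses at most six. So a round has at most $39$ ticks. Every level ticks at least once in any $J$ consecutive rounds.

**Running time.** By (4), each level has $O(\log\Lambda)$ periods. By Lemma 3, a tick takes $O(fA^2\log L)$ time. Testing and training take $O(f\log L)$ time per placement.

The remaining bookkeeping takes constant time per tick. We keep counters for each block, epoch and price. We keep cost totals for each job and for the temporary sets of each interval of $M$ ticks. Each choice of a level, block or price is a search among $O(\log n)$ flags.

A round therefore takes $O(fA^2\log L)$ time as long as no overflow has occurred. Afterwards it also makes $O(1)$ updates to $D$. By (3), every round takes $O(fA\log n)$ time.

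## 4. The approximation guarantee

Everything in this section holds for every execution. We first show that tasks are served promptly. Let $b_0=0$ and $b_j=33\gamma M_j$.

**Lemma 5.**

1. Among any $\sigma$ consecutive slots, at most $\sigma/2+b_j$ serve levels at most $j$.
2. At some moment between the end of its tick $t$ and the end of its tick $t+M_j$, level $j$ has no task.

*Proof.* A bottom job creates at most $5\gamma M$ tasks in total. Blocks of size below $\gamma M/\ell$ account for at most $\gamma M$. Every other condemned block has lost at least a $1-\gamma$ fraction of its records. At most $3M$ departures occur between the job's launch and its closing, so these blocks have total size at most $4M$. They account for at most $4\gamma M$ tasks.

In an interval containing $y_i$ ticks of level $i$, at most $y_i/M_i+3$ of its jobs are ever open, and at most $\gamma y_i+1$ tokens are issued. Since $\gamma M_i\ge1$, the level creates at most $6\gamma y_i+16\gamma M_i$ tasks.

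An interval meeting $\sigma$ slots contains at most $6\sigma+3(\sigma/6+1)\le7\sigma+3$ ticks over all levels. During it, levels at most $j$ therefore create at most
$$6\gamma(7\sigma+3)+32\gamma M_j \tag{8}$$
tasks.

For part 1, extend the given slots backwards by the maximal run of slots that serve levels at most $j$, and let this run have length $\sigma'$. These levels had no task at the start of the preceding slot, or at the start of the execution if there is no such slot. Apply (8) to the $\sigma+\sigma'+1$ slots from that moment. At most $(\sigma+\sigma')/2+b_j$ tasks are created. Every slot serving these levels removes a task, and the run accounts for $\sigma'$ of them. Part 1 follows.

For part 2, suppose level $j$ has a task throughout the interval. Every slot starting in the interval then serves a level at most $j$, so by part 1 there are at most $2b_j$ such slots. The interval meets at most $2b_j+1$ slots. It therefore contains at most $14b_j+10<M_j$ ticks, a contradiction. ∎

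**Lemma 6.** At the end of each round, the families $\mathcal C_p$ output by a level cost $O(\log L)\,\mathrm{OPT}$ in total.

*Proof.* Let $B_p$ be a block of the published job of level $j$ that still has a resident. By Lemma 5(2), any block that was condemned when the job opened was emptied by the time of publication. So $B_p$ was not condemned at opening, and in particular $|B_p|\ge\gamma M_j/\ell$. We claim that
$$p|B_p|\le V:=12\,\mathrm{OPT}/\gamma. \tag{9}$$
By (1) and (5), it suffices to show that at least $\gamma|B_p|/6$ records of $U_p$ represent live elements. These elements may now be stored anywhere.

This is immediate if $B_p$ is not condemned. Otherwise it became condemned through a departure, and it then had exactly $k=\lfloor\gamma|B_p|\rfloor\ge1$ residents. Let $r$ rounds have elapsed since the round of that departure. At most $r$ elements were deleted in them. This gives two lower bounds on the number of live elements represented in $U_p$.

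- At least $k-r$ of those $k$ residents represent elements that are still live.
- Level $j$ had a task throughout the $6r$ slots of these rounds. By Lemma 5(1) for $j-1$, at least $3r-b_{j-1}$ of the slots served level $j$. Each moved a different record of $U_p$, because larger values of $p$ have priority. At least $2r-b_{j-1}$ of the moved elements are still live.

Averaging these bounds with weights $2/3$ and $1/3$ gives at least $(2k-b_{j-1})/3$ live elements. Since $\Lambda\ge66\ell/\gamma$,
$$k\ge\gamma|B_p|/2\ge\gamma^2M_j/(2\ell)\ge b_{j-1}.$$
So there are at least $k/3\ge\gamma|B_p|/6$ live elements, which proves (9).

Now $\gamma M/\ell\le|B_p|\le AM$. Thus every output block has $c(\mathcal C_p)\le\min\{V,pAM\}$ and $p\le V\ell/(\gamma M)$. Blocks with $p\le V/(AM)$ cost at most $2V$ in total, by a geometric sum. There are at most $1+\log(A\ell/\gamma)=O(\log L)$ others. ∎

**Lemma 7.** At the end of each round, the temporary sets output by a level cost $O(\log L)\,\mathrm{OPT}$ in total, where a set handed out under rule (ii) is listed once per phase.

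Listing such a set once per phase is done with a reference count for each interval of $M$ ticks in which it was handed out. This lists it at most three times per phase in the actual output, which affects only the constant.

*Proof.* First we show that, in an epoch of price $q$, each set $s$ contains at most $2Gc_s/q$ informative records.

The quantity $\theta=x_s+1/f$ starts at $1/f$. An informative record in $s$ was rejected, so $q<c_s$, and it multiplies $\theta$ by $1+q/c_s\in[2^{q/c_s},2]$. Just before this we have $x_s<1$, so $\theta$ always stays below $4$. The end of a phase at most halves $\theta$. If there are $k$ such records, then $kq/c_s\le\log(4f)+G\le2G$, as claimed.

Next we show that, throughout an epoch of price $q$ and the following epoch,
$$qN\le8\,\mathrm{OPT}/\alpha\qquad\text{whenever some element is live.} \tag{10}$$
If $q=1/N$, this holds because costs are at least $1$. Otherwise there were $4/\alpha$ heavy epochs of price $q/2$ when the epoch began. At most $2K$ records have departed from the level since then. So one of those epochs still has at least $\alpha K/2$ informative residents. By the first step and (1),
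$$\mathrm{OPT}\ge\frac{\alpha K}2\cdot\frac{q/2}{2G}=\frac{\alpha qN}8 .$$

Now consider level $j+1$ with $j\ge1$. At most $3M_{j+1}$ residents contribute temporary sets, and each arrived fewer than $3M_{j+1}$ ticks of that level ago. Because of the idle ticks, at most $39(3JM_{j+1}+1)\le N_j$ ticks have occurred over all levels since then. So learner $j$ handed out these sets in its current or previous phase.

In each of these two phases, the relevant sets from rule (i) cost at most $3M_{j+1}q\le qN_j$. Those from rule (ii) cost at most $8\lambda qN_j/\alpha$. By (10), the total is $O(\lambda)\mathrm{OPT}$.

Level $1$ outputs at most $3M_1=O(1)$ temporary sets. Each is the cheapest set of a live element and so costs at most OPT. ∎

**Proposition 8.** After every round, the output is a cover of cost at most $(1+O(1/A))\ln n\cdot\mathrm{OPT}$.

*Proof.* Each level covers its residents, and $D$ covers its own elements. An empty level outputs nothing. By Lemmas 3, 6 and 7 and by (4), a nonempty level costs at most
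$$\big((1+O(1/A))\ln\Lambda+O(\log L)\big)\mathrm{OPT}=(1+O(1/A))\ln\Lambda\cdot\mathrm{OPT}.$$
Before an overflow, the output consists of at most $J$ such terms.

After an overflow, if all levels are empty, Corollary 4 and (3) give the claim. Otherwise let $i$ be the lowest nonempty level. No level has had an arrival since the overflow, and Step 3 of every later round removed a resident from a level at most $i$. So at most $\sum_{j\le i}Q_j$ rounds have passed. Each added $O(1)$ elements to $D$, so by (4) $D$ holds $O(L^3\Lambda^i)$ elements. By Corollary 4, its cover costs at most $(1+O(1/A))\,i\ln\Lambda\cdot\mathrm{OPT}$. At most $J-i+1$ levels are nonempty.

In both cases the ratio is at most $(1+O(1/A))(J+1)\ln\Lambda$. By (3),
$$(J+1)\ln\Lambda\le\ln n+2\ln\Lambda\le(1+2/A)\ln n.\qquad∎$$

## 5. Overflow is unlikely

Now fix the update sequence in advance. A learner's input still depends on its own coins, since those coins affect which elements are moved. The next lemma limits this dependence.

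**Lemma 9.** Consider an epoch of level $j<J$. There is a set of $O(L^3K_j)$ elements, determined by the update sequence and the history before the epoch, that contains every element arriving at level $j$ during the epoch.

*Proof.* The epoch meets at most $JK_j+1$ rounds, so it spans at most $y=80JK_j$ ticks over all levels. Include the next $y$ inserted elements. Also include the element being moved when the epoch begins, if there is one.

Any other element that arrives has a record that is resident in some level $i$ when the epoch begins and is moved during the epoch. Let $\tau$ be the clock of level $i$ at the beginning. We list $O(Ly)$ candidates for this record.

If a token moves it, it is among the $y$ oldest residents at $\tau$, because fewer than $y$ departures precede the move.

Otherwise it is moved by a bottom job launched at some $t_0$, at a clock value $t\in[\tau,\tau+y]$ with $t_0+M_i\le t<t_0+3M_i$. There are three cases.

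- *The base period $M_i$ exceeds $y$.* Then $\tau-3M_i<t_0<\tau$. There are at most three such jobs, and their blocks and orders are already determined. The record is among the first $y$ records of its block that were resident at $\tau$. This gives at most $3\ell y$ candidates.

- *The top period is at most $y$.* Then $Q_i\le2Ay$, and we include all residents at $\tau$.

- *Otherwise* there is a period $P>M_i$ with $y<P\le2y$. By (2), the job's ancestor of period $P$ was launched in $[\tau-3P,\tau)$. There are at most three such ancestors, and their residuals are already determined. By the definition of job inputs, the record lies in one of these residuals or arrived in $(\tau-3P,\tau]$. This gives at most $3AP+3P\le12Ay$ candidates.

Summing over the $J$ levels gives $O(JLy)=O(L^3K_j)$ elements. ∎

For an epoch of level $j$, let $Y$ be the number of distinct elements that have an uninformative arrival at level $j$ during it. Then $0\le Y\le K$. Put $Y=0$ for epochs that never begin.

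**Lemma 10.** Conditioned on any history before the epoch, $\mathbb E[Y]\le\alpha K$.

*Proof.* Fix a phase $h$ of the epoch. Give an increment $(s,z,\xi)$ made in phase $h'\le h$ of the epoch the *weight* $w=2^{h'-h}z$. Call it a *hit* if $\xi\le\lambda w$. At any moment in phase $h$, the value $x_s$ is the total weight of the increments to $s$ so far. Moreover, $s\in H$ exactly when one of them is a hit.

Each weight is determined before its $\xi$ is drawn. Given the past, an increment is therefore a hit with probability at most $\lambda w$, and fails to be a hit with probability at most $e^{-\lambda w}$.

Fix an element $e$, and follow the increments to sets containing $e$. The process
$$\mathbf 1[\text{no hit so far}]\cdot\exp(\lambda\cdot\text{total weight so far})$$
is a nonnegative supermartingale starting at $1$. By the maximal inequality for nonnegative supermartingales,
$$\Pr[\text{at some moment of phase }h,\ x(e)\ge1\text{ and no set of }H\text{ contains }e]\le e^{-\lambda}. \tag{11}$$

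By (6), the increments satisfy $\sum c_sw\le2qN(1+\tfrac12+\cdots)=4qN$. The family $H$ only grows within a phase, so its largest cost in phase $h$ has expectation at most $4\lambda qN$. By Markov's inequality,
$$\Pr[c(H)>8\lambda qN/\alpha\text{ at some moment of phase }h]\le\alpha/2. \tag{12}$$

An uninformative arrival has $x(e)\ge1$ and was rejected. There are two possible reasons for the rejection.

- No set of $H$ contained $e$. Apply (11) to the $G$ phases and to the elements of Lemma 9, which are fixed by the conditioning. The expected number of such elements is $O(L^3KGe^{-\lambda})$. This is at most $\alpha K/2$ for large $C'$.
- The cost limit in rule (ii) blocked a set $s\in H$. Since $W\cup\{s\}\subseteq H$, the event in (12) occurred in that phase. A phase has at most $N$ arrivals, so the expected number of such arrivals is at most $GN\alpha/2=\alpha K/2$. ∎

**Proposition 11.** An overflow occurs with probability at most $n^{-\kappa-1}$.

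*Proof.* By Lemma 10 and Azuma's inequality, the values $Y$ of $\rho$ consecutive epochs of a level sum to more than $2\alpha\rho K$ with probability at most $e^{-\alpha^2\rho/2}$. Since there are $O(n)$ updates, there are $O(nJ)$ such windows over all levels. For large $C''$, with probability at least $1-n^{-\kappa-1}$ no window exceeds its bound. We show that no overflow occurs in this event.

Level $J$ cannot overflow, because $Q_J=n$. Suppose the first overflow is at a level $j<J$, which then has $Q$ residents.

Consider a resident that arrived $a$ ticks of this level ago. By Lemma 5(2), all tokens issued at least $M$ ticks ago have been spent. So at least $\gamma(a-M)-1$ tokens were spent during its stay. Each of them moved an older resident, and there were at most $Q-1$ older residents. Therefore
$$a\le Q/\gamma+M=\rho K/2+M<\rho K.$$

Every resident thus arrived in the current epoch or in one of the last $\rho$ completed epochs. We count them.

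- The current epoch and the heavy epochs contribute at most $\alpha\rho K$ residents, by (7).
- The remaining epochs contribute at most $\alpha\rho K$ informative residents, since they are not heavy.
- They contribute at most $2\alpha\rho K$ uninformative residents, by the bound on the window and because residents represent distinct elements.

The total is at most $4\alpha\rho K=Q/2$, a contradiction. ∎

**Proof of Theorem 1.** If (3) fails, Corollary 4 gives all three parts, with time $O(fA\log n)\le O(fA^3\log L)$. Condition (3) holds whenever $\epsilon^2\log n$ is a sufficiently large multiple of $\log\log(nf)$.

Suppose (3) holds. Part (a) follows from Proposition 8, the running time in Section 3.5 and the reductions in Section 3.1, on choosing $C$ large enough.

For (b), a given update reaches $O(1)$ instances, and these are determined by the fixed sequence. By Proposition 11, with probability at least $1-n^{-\kappa}$ none of them overflows. The update then takes $O(fA^2\log L)=O(\epsilon^{-2}f\log\log(nf))$ time.

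For (c), replace $D$ by the structure that covers each of its elements with its cheapest set. The output is always a cover, and the fast time bound always holds. At most $2n$ instances, determined by the sequence, contain live elements at a given time. Proposition 11 with $\kappa+1$ in place of $\kappa$ shows that, with probability at least $1-n^{-\kappa}$, none of them has overflowed. Proposition 8 then gives the approximation ratio. ∎
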